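\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\begin{document}
\thispagestyle{empty}
\vspace{0.6in}
\begin{center}
{\LARGE \bf Automatic Cobimaximal Mixing from\\[4pt]
Two-Loop $Z_4$ Dirac Neutrino Masses,\\[8pt]
with Self-Interacting Dark Matter}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1.0in}

\begin{abstract}
If gauge $U(1)_\chi$ breaks to $Z_4$ lepton number, a scalar dilepton may be
a real field. This fact is used to build a model of two-loop Dirac neutrino
masses with a softly broken $S_3\times Z_4'$ family symmetry. At leading order
the mixing is cobimaximal, i.e. $\theta_{23}=\pi/4$ and
$\delta_{CP}=\pm\pi/2$, for arbitrary complex couplings, soft terms, and Higgs
vacuum expectation values. No $CP$ symmetry or vacuum alignment is assumed.
The leading deviation due to the dark sector is finite and is calculated. One
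neutrino is massless. With an Abelian family symmetry and one Higgs doublet
instead, $\theta_{23}$ is free, but $\delta_{CP}$ stays within $1.4^\circ$ of
maximal over the allowed range of $\theta_{23}$. The lightest fermion in the
loop is self-interacting dark matter. Its light mediator decays to left-handed
neutrinos, and an example with $\Delta N_{\rm eff}\simeq 0.09$ is given, to be
compared with the present bound of 0.107.
\end{abstract}

\newpage
\baselineskip 18pt

\section{Introduction}

Neutrinoless double beta decay has not been seen, and neutrinos may well be
Dirac fermions. A theory of such neutrinos should explain why the singlets
$\nu^c$ exist, why they have no Majorana masses, and why the Dirac masses are
so small. The first question is answered by gauge $U(1)_\chi$ from
$SO(10)\to SU(5)\times U(1)_\chi$~\cite{m18}. The second is answered if its
breaking leaves a $Z_4$ lepton symmetry~\cite{hr13,cmsv17}.

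For the third, Ma~\cite{m19} proposed a two-loop mechanism, based on the family
symmetry $\Delta(27)$, in which the loop contains self-interacting dark matter
(SIDM) and its light mediator. That model accommodates cobimaximal
mixing~\cite{hs02,bmv03,gl04}, i.e. $\theta_{13}\neq0$, $\theta_{23}=\pi/4$,
$\delta_{CP}=\pm\pi/2$. The pattern is still viable. In the latest global fit
for normal ordering~\cite{fit26}, $\theta_{23}=\pi/4$ is inside the $2\sigma$
range and $\delta_{CP}=-\pi/2$ is $1.9\sigma$ from the best fit.

However, the symmetries of Ref.~\cite{m19} do not enforce this pattern. The
Higgs vacuum must be aligned, the soft terms must be given a special form, and
two independent Yukawa couplings must be set equal. There is also a new
difficulty from cosmology. The mediator decays to $\nu^c\nu^c$, as in the
prototype of Ref.~\cite{m18-1}, and so heats three species of dark radiation.
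A study of that prototype found $\Delta N_{\rm eff}=0.26$~\cite{ktw20}, whereas
the bound is now $\Delta N_{\rm eff}<0.107$ at 95\% C.L.~\cite{gh26}. A
mediator which decays to left-handed neutrinos has been obtained for Majorana
masses~\cite{mm17}. For SIDM with tree-level $Z_4$ Dirac masses, see
Ref.~\cite{msst23}.

There are two standard routes to cobimaximal mixing. One is to impose a $CP$
symmetry~\cite{gl04,mn15,fgjl16,gl17}. The other is to write the mixing matrix
as a fixed unitary matrix times a real orthogonal one~\cite{fmty00}, the latter
coming from a loop of real scalars~\cite{m15}. The fixed matrix is then
obtained from an aligned vacuum of $A_4$~\cite{m15} or $S_3$~\cite{m17}. The
closest predecessor of the present work along this route is the one-loop Dirac
model of Ref.~\cite{m21}. It requires three equal vacuum expectation values
and admits only some of the soft terms. A Dirac model with a massless neutrino
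is also known~\cite{m21-1}, again with a relation between vacuum expectation
values. Each of these constructions thus relies on an imposed $CP$ symmetry, a
vacuum alignment, or a selection of soft terms.

It is shown here that none of these is needed. The new observation is that two
units of lepton number form a \emph{real} representation of $Z_4$. The three
scalars which meet in the two-loop diagram, the SIDM mediator among them, may
then all be real, and their trilinear coupling cannot carry a phase. The same
diagram suggests how the mediator may decay to $\nu\nu$ instead of
$\nu^c\nu^c$.

\section{Outline of Model}

The family symmetry is $G=S_3\times Z_4'$. A doublet $(x_2,x_3)$ of $S_3$ is
written in the real basis, where the group is generated by a rotation through
$2\pi/3$ and the reflection $x_3\to-x_3$. Then $2\times2=1+1'+2$, with
\begin{equation}
x_2y_2+x_3y_3\sim1,\qquad x_2y_3-x_3y_2\sim1'.
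\end{equation}
The fields are listed in Table~1. All fermions are left-handed. Quarks are
trivial under $G$, so they couple only to $\Phi_1$. An exact dark parity
$Z_2^D$ is imposed, as in Refs.~\cite{m18-1,m21}.

\begin{table}[tbh]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
\hline
field & $SO(10)$ & $SU(2)_L$ & $U(1)_Y$ & $U(1)_\chi$ & $S_3$ & $Z_4'$ &
$Z_4^L$ & $Z_2^D$\\
\hline
$L_1,\,L_{2,3}$ & 16 & 2 & $-1/2$ & 3 & $1,\,2$ & 1 & $i$ & $+$\\
$l^c_1,\,l^c_{2,3}$ & 16 & 1 & 1 & $-1$ & $1,\,2$ & 1 & $-i$ & $+$\\
$\nu^c_1,\,\nu^c_{2,3}$ & 16 & 1 & 0 & $-5$ & $1,\,2$ & $i$ & $-i$ & $+$\\
\hline
$E$ & 16 & 2 & $-1/2$ & 3 & 1 & 1 & $i$ & $-$\\
$E^c$ & $16^*$ & 2 & $1/2$ & $-3$ & 1 & 1 & $-i$ & $-$\\
$N$ & $16^*$ & 1 & 0 & 5 & 1 & 1 & $i$ & $-$\\
$N^c$ & 16 & 1 & 0 & $-5$ & 1 & $i$ & $-i$ & $-$\\
\hline\hline
$\Phi_1,\,\Phi_2$ & 10 & 2 & $1/2$ & 2 & $1,\,1'$ & 1 & 1 & $+$\\
\hline
$S_1,\,S_{2,3}$ & 1 & 1 & 0 & 0 & $1,\,2$ & 1 & 1 & $-$\\
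$\rho_{2,3}$ & $126^*$ & 1 & 0 & 10 & 2 & $-1$ & $-1$ & $-$\\
$\zeta_2$ & 126 & 1 & 0 & $-10$ & 1 & 1 & $-1$ & $+$\\
$\zeta_4$ & 2772 & 1 & 0 & $-20$ & 1 & 1 & 1 & $+$\\
\hline
\end{tabular}
\caption{Leptons, dark fermions, and scalars. Here $L_a=(\nu_a,l_a)$, and the
$S_a$ are real.}
\end{table}

As in Ref.~\cite{m19}, $U(1)_\chi$ is broken by
$\langle\zeta_4\rangle=\Lambda$. The charge $(Q_\chi-4Y)/5$ is then conserved
modulo 4, and this is $Z_4^L$. The terms $\zeta_4^*\zeta_2^2$ and
$\zeta_4(\rho_2^2+\rho_3^2)$ split $\zeta_2$ into two real fields and
$\rho_{2,3}$ into two real doublets. One of each pair is taken to be much
lighter than $\Lambda$, and these real fields are called $\zeta$ and
$\rho_{2,3}$ from now on. Their heavy partners decouple together with the gauge
boson $Z_\chi$. The masses which break $G$ are assumed to lie far below
$\Lambda$, and effects suppressed by powers of $1/\Lambda$ are dropped.

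The model is the \emph{most general} renormalizable theory of the remaining
fields in which all terms respect the standard-model (SM) gauge group and
$Z_4^L\times Z_2^D$, and the terms of dimension four also respect $G$. The
vacuum is only required to preserve electric charge and $Z_4^L\times Z_2^D$.
The Yukawa and mass terms of the leptons and dark fermions are
\begin{align}
-{\cal L}={}&y_1\Phi_1^\dagger L_1l_1^c
+y_2\Phi_1^\dagger(L_2l_2^c+L_3l_3^c)
+y_3\Phi_2^\dagger(L_2l_3^c-L_3l_2^c)\nonumber\\
&+\sum_af_aS_aL_aE^c+y\,\Phi_1^\dagger E^cN+\frac g2\,\zeta NN
+h(\rho_2\nu_2^c+\rho_3\nu_3^c)N^c\nonumber\\
&+m_EEE^c+m_NNN^c+{\rm H.c.},\label{lag}
\end{align}
where $f_3=f_2$ because of $S_3$. All coefficients are complex. The exact
symmetries would allow five more types of term, namely $L\nu^c\Phi$,
$EN^c\Phi$, $S\nu^cN$, $\zeta\nu^c\nu^c$, and $\zeta N^cN^c$. Each is forbidden
by $Z_4'$, which is broken softly by $m_N$. Note that $\nu_1^c$ does not appear
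in Eq.~(\ref{lag}). One neutrino is therefore massless to all orders.

In any term of the scalar potential, $Z_4^L\times Z_2^D$ requires the numbers
of $S$, $\rho$, and $\zeta$ fields to be all even or all odd. Hence
\begin{equation}
V=V_{\rm even}+\sum_{a=1}^3\sum_{j=2}^3\mu_{aj}S_a\rho_j\zeta .\label{pot}
\end{equation}
Since the three fields are real, Hermiticity makes $\mu_{aj}$ real. Let
$\langle\phi^0_{1,2}\rangle=v_{1,2}$ be any two complex numbers. The
mass-squared matrices ${\cal M}_S^2$ and ${\cal M}_\rho^2$ which follow from
$V_{\rm even}$ are real and symmetric for the same reason. They are
diagonalized by orthogonal matrices $R$ and $R'$, with eigenvalues $m_{S_b}^2$
and $m_{\rho_n}^2$.

Consider now the phases in the last two lines of Eq.~(\ref{lag}), with
$m_D=yv_1^*$. The seven parameters
\begin{equation}
g,\quad m_N,\quad h,\quad m_D,\quad m_E,\quad f_1,\quad f_2 \label{phases}
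\end{equation}
are made real and positive by rephasing, in this order, $N$, $N^c$,
$\nu^c_{2,3}$, $E^c$, $E$, $L_1$, and $L_{2,3}$. No step disturbs an earlier
one. With the Higgs fields at their vacuum values, the only complex parameters
left in the lepton and dark sectors are those of the charged-lepton mass
matrix. The dark sector thus conserves $CP$ by accident. To all orders in
$f_a,g,h$ and the self-couplings of $S,\rho,\zeta$, it generates only real mass
and kinetic terms for the neutrinos.

To find the leading mass term, note that the $\nu\nu^c$ amplitude is odd in
$h$. Reversing the sign of $\rho$, $S$, or $\zeta$ is equivalent to reversing
that of $(h,\mu)$, $(f,\mu)$, or $(g,\mu)$ respectively. The amplitude is
therefore odd in each of $f,g,h,\mu$. The smallest diagram has one vertex of
each kind, and has two loops, as shown in Fig.~1. Its topology is that of
Ref.~\cite{m19}; see Ref.~\cite{ccps19} for a classification.

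\begin{figure}[htb]
\centering
\begin{picture}(320,125)(0,0)
\put(10,30){\line(1,0){300}}
\qbezier[40](60,30)(110,67)(160,105)
\qbezier[40](260,30)(210,67)(160,105)
\qbezier[25](160,30)(160,67)(160,105)
\put(60,30){\circle*{4}}\put(160,30){\circle*{4}}
\put(260,30){\circle*{4}}\put(160,105){\circle*{4}}
\put(110,30){\makebox(0,0){$\times$}}\put(210,30){\makebox(0,0){$\times$}}
\put(102,39){$m_D$}\put(202,39){$m_N$}
\put(26,14){$\nu_a$}\put(78,14){$E^c$}\put(130,14){$N$}
\put(180,14){$N$}\put(228,14){$N^c$}\put(282,14){$\nu_j^c$}
\put(92,74){$S_a$}\put(216,74){$\rho_j$}\put(165,62){$\zeta$}
\put(152,114){$\mu_{aj}$}
\end{picture}
\caption{Dirac neutrino mass in two loops. The dotted lines are real scalars.}
\end{figure}

The mass matrix linking $(E^0,N)$ to $(E^{c0},N^c)$ is
${\cal M}_F=\left(\begin{smallmatrix}m_E&0\\m_D&m_N\end{smallmatrix}\right)$.
At Euclidean momentum $k$, the propagators $\langle NE^{c0}\rangle$ and
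$\langle NN^c\rangle$ form the second row of
${\cal M}_F(k^2+{\cal M}_F^T{\cal M}_F)^{-1}$, i.e.
\begin{equation}
P_E=\frac{m_Dk^2}{D},\quad P_N=\frac{m_N(k^2+m_E^2)}{D},\quad
D=(k^2+m_E^2)(k^2+m_N^2)+m_D^2k^2 .
\end{equation}
Up to an overall sign, the coefficient of $\nu_a\nu_j^c$ is then
\begin{align}
({\cal M}_\nu)_{aj}&=f_a\,g\,h\sum_{b,n}R_{ab}R'_{jn}(R^T\mu R')_{bn}\,I_{bn},
\label{mnu}\\
I_{bn}&=\int\frac{d^4k\,d^4q}{(2\pi)^8}\,
\frac{P_E(k^2)\,P_N(q^2)}
{(k^2+m_{S_b}^2)(q^2+m_{\rho_n}^2)[(k-q)^2+m_\zeta^2]} .
\end{align}
This integral and its subintegrals converge by power counting, and $I_{bn}>0$.
Hence ${\cal M}_\nu$ is a real $3\times2$ matrix. Since $I_{bn}\neq0$, every
such matrix is obtained for some $\mu$.

A closed form results if $S,\rho,E$ have a common mass
$M\gg m_D,m_N,m_\zeta$. The angular average of $1/(k-q)^2$ is
$1/\max(k^2,q^2)$, so that $I=m_Dm_NJ/(16\pi^2M)^2$, where
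\begin{equation}
J=\int_0^\infty\!\frac{u\,du}{(1+u)^2}\int_0^\infty\!
\frac{dw}{(1+w)\max(u,w)}
=\int_0^\infty\! du\,\frac{\ln(1+u)+u\ln(1+1/u)}{(1+u)^2}.
\end{equation}
The two terms give $1$ and $\pi^2/6-1$. Therefore
\begin{equation}
({\cal M}_\nu)_{aj}=\frac{f_a\,g\,h\,m_Dm_N}{1536\,\pi^2M^2}\,\mu_{aj}.
\label{closed}
\end{equation}

\section{Neutrino Mixing}

Define $L_\alpha=\sum_aW_{\alpha a}L_a$ and
$l^c_\alpha=\sum_aW^*_{\alpha a}l_a^c$ for $\alpha=e,\mu,\tau$, where
\begin{equation}
W=\begin{pmatrix}1&0&0\\0&1/\sqrt2&i/\sqrt2\\0&1/\sqrt2&-i/\sqrt2\end{pmatrix}.
\end{equation}
The first line of Eq.~(\ref{lag}) gives the mass terms
\begin{equation}
y_1v_1^*\,l_el_e^c+(y_2v_1^*+iy_3v_2^*)\,l_\mu l_\mu^c
+(y_2v_1^*-iy_3v_2^*)\,l_\tau l_\tau^c .\label{ml}
\end{equation}
These are diagonal for all $v_{1,2}$, with three independent masses. The $S_3$
singlet is identified with the electron. The matrix $W$ appears also in
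Ref.~\cite{m17}, where it requires an aligned $S_3$ doublet of Higgs fields.
Here it does not, because $\Phi_{1,2}$ are invariant under the rotations of
$S_3$. The use of an even and an odd doublet to split $\mu$ from $\tau$ is due
to Grimus and Lavoura~\cite{gl04,gl05}.

Since ${\cal M}_\nu$ is real, it is diagonalized on the left by an orthogonal
matrix ${\cal O}$. The mixing matrix is then
\begin{equation}
U=W{\cal O},\qquad U_{ei}=U_{ei}^*,\qquad U_{\tau i}=U_{\mu i}^* .\label{u}
\end{equation}
Let $\Delta_i=|U_{\mu i}|^2-|U_{\tau i}|^2$. In the standard parametrization,
\begin{align}
\Delta_3&=-c_{13}^2\cos2\theta_{23},\label{d3}\\
\Delta_1&=(s_{12}^2-c_{12}^2s_{13}^2)\cos2\theta_{23}
+2s_{12}c_{12}s_{13}\sin2\theta_{23}\cos\delta_{CP}.\label{d1}
\end{align}
Both vanish by Eq.~(\ref{u}). As long as $s_{12}c_{12}s_{13}c_{13}\neq0$, so
that $\delta_{CP}$ is defined, it follows that
\begin{equation}
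\theta_{23}=\pi/4,\qquad\delta_{CP}=\pm\pi/2,\qquad m_{\rm lightest}=0 .
\label{main}
\end{equation}
This is the main result. \emph{It holds at leading order for all values of the
couplings, soft terms, and Higgs vacuum expectation values.} The angles
$\theta_{12},\theta_{13}$ and the two nonzero masses remain free, as do the
ordering and the sign of $\delta_{CP}$. For normal ordering, the best-fit
values are~\cite{fit26}
\begin{equation}
m_2^2=7.42\times10^{-5}~{\rm eV}^2,\quad m_3^2=2.506\times10^{-3}~{\rm eV}^2,
\quad s_{12}^2=0.3033,\quad s_{13}^2=0.02212,\label{data}
\end{equation}
so that $\sum m_i=0.059$ eV.

Consider next the radiative corrections to Eq.~(\ref{main}). Soft breaking does
not require counterterms of dimension four which violate $G$~\cite{s70}, and
all soft terms have been included. The corrections are therefore finite. Those
from Higgs loops require either the small charged-lepton Yukawa couplings, or a
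$CP$ phase from outside the dark sector entering Fig.~1 through further loops.
They are not calculated here.

The couplings $f_a$ may be of order one, so their effect must be checked. They
leave the neutrino mass matrix real, but the $S$--$E$ loop also gives the
doublets $L_a$ the kinetic matrix
\begin{equation}
Z_{ab}=\delta_{ab}-\frac{f_af_b}{16\pi^2}\int_0^1dz\,z
\left[\ln\frac{(1-z)m_E^2+z{\cal M}_S^2}{Q^2}\right]_{ab},
\end{equation}
where $Q$ is the renormalization scale. This rotates the charged leptons. Let
$K=W(Z-1)W^\dagger$. Since $Z$ is real, $K_{\tau e}=K_{\mu e}^*$, and
\begin{equation}
\epsilon\equiv K_{\mu\tau}=\tfrac12(Z_{22}-Z_{33})+iZ_{23}
\end{equation}
is independent of $Q$. After the fields are normalized, the charged-lepton
mass-squared matrix is
$(1-K/2)\,{\rm diag}(m_e^2,m_\mu^2,m_\tau^2)\,(1-K/2)$. Diagonalizing it to
first order in $K$, with $m_e^2\ll m_\mu^2\ll m_\tau^2$, changes
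Eq.~(\ref{u}) by
\begin{equation}
\delta U_{\mu i}=\tfrac12(-K_{\mu e}U_{ei}+\epsilon\,U_{\tau i}),\qquad
\delta U_{\tau i}=\tfrac12(-K_{\mu e}^*U_{ei}-\epsilon^*U_{\mu i}).
\end{equation}
The terms in $K_{\mu e}$ cancel in $\Delta_i$, leaving
$\Delta_i=2\,{\rm Re}(\epsilon\,U_{\mu i}^{*2})$. Write
$U_{\mu3}=e^{i\varphi}c_{13}/\sqrt2$. The orthogonality of ${\cal O}$ implies
$U_{\mu1}^2=e^{2i\varphi}(c_{12}s_{13}\pm is_{12})^2/2$. With
$\epsilon'=\epsilon\,e^{-2i\varphi}$,
\begin{equation}
\Delta_3=c_{13}^2\,{\rm Re}\,\epsilon',\qquad
\Delta_1=(c_{12}^2s_{13}^2-s_{12}^2)\,{\rm Re}\,\epsilon'
\pm2s_{12}c_{12}s_{13}\,{\rm Im}\,\epsilon' .
\end{equation}
Comparison with Eqs.~(\ref{d3}) and (\ref{d1}) gives
$\cos2\theta_{23}=-{\rm Re}\,\epsilon'$ and
$\cos\delta_{CP}=\pm{\rm Im}\,\epsilon'$.

Now $|\epsilon|$ is half the difference of the eigenvalues of the $(2,3)$ block
of $Z$. If the $S$ masses lie between $m_-$ and $m_+$, the eigenvalues of the
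matrix logarithm differ by at most $\ln(m_+^2/m_-^2)$, and the same is true of
its $(2,3)$ block. Hence
\begin{equation}
\sqrt{\cos^22\theta_{23}+\cos^2\delta_{CP}}=|\epsilon|
\le\frac{f_2^2}{32\pi^2}\ln\frac{m_+}{m_-}.\label{dev}
\end{equation}
Even for $f_2=1$ and a soft breaking as large as $m_+=2m_-$, this moves
$\theta_{23}$ by less than $0.07^\circ$ and $\delta_{CP}$ by less than
$0.13^\circ$.

If $\theta_{23}$ turns out not to be maximal, a simpler version of the model
still predicts $\delta_{CP}$. Replace $S_3$ by $Z_3\times Z_2$, where $Z_3$
rotates only $L_{2,3}$, $l^c_{2,3}$, $S_{2,3}$, and $Z_2$ reverses only
$\rho_3,\nu_3^c$. The $y_3$ term may now use $\Phi_1$, so $\Phi_2$ is dropped.
Let $\nu_2^c$ denote the combination of $\nu^c_{1,2}$ which couples to
$\rho_2$. The $f$ and $h$ terms become
\begin{equation}
\sum_{\alpha,a}f_\alpha L_\alpha W^*_{\alpha a}S_aE^c
+\sum_jh_j\rho_j\nu_j^cN^c .
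\end{equation}
All five couplings may again be made real, but $f_\mu\neq f_\tau$. This is the
analog of the unequal couplings treated perturbatively in Ref.~\cite{m19}. A
small rescaling of the same kind arises from running~\cite{xzz17}. Here no
expansion in $f_\mu-f_\tau$ is needed.

With $F={\rm diag}(f_e,f_\mu,f_\tau)$, Fig.~1 gives
\begin{equation}
H\equiv U\,{\rm diag}(0,m_2^2,m_3^2)\,U^\dagger=FWXX^TW^\dagger F
\end{equation}
for normal ordering, where $X$ is a real $3\times2$ matrix. Let $n$ be the real
vector with $X^Tn=0$. Then $U_{\alpha1}\propto(Wn)_\alpha/f_\alpha$, whereas
$H_{\alpha\alpha}=f_\alpha^2(WXX^TW^\dagger)_{\alpha\alpha}$. The last two rows
of $W$ are complex conjugates, so
\begin{equation}
|U_{\mu1}|^2H_{\mu\mu}=|U_{\tau1}|^2H_{\tau\tau}.
\end{equation}
Using $\sum_i\Delta_i=0$, $|U_{\mu i}|^2+|U_{\tau i}|^2=1-|U_{ei}|^2$, and
$r=m_2^2/m_3^2$, this becomes
\begin{equation}
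c_{13}^2(1+r\cos2\theta_{12})\,\Delta_1
=-(1-r)(s_{12}^2+c_{12}^2s_{13}^2)\,\Delta_3 .
\end{equation}
Equations (\ref{d3}), (\ref{d1}), and (\ref{data}) then yield
\begin{equation}
\cos\delta_{CP}=\frac{s_{13}^2-rs_{12}^2(1+s_{13}^2)}
{s_{13}\tan\theta_{12}\,(1+r\cos2\theta_{12})}\,\cot2\theta_{23}
=0.130\,\cot2\theta_{23}.\label{abel}
\end{equation}
Over the $3\sigma$ range $0.440<s_{23}^2<0.587$~\cite{fit26}, $\delta_{CP}$ is
within $1.4^\circ$ of $\pm\pi/2$.

\section{Dark Sector}

For $m_N,m_D\ll M$, dark matter is the Dirac fermion formed from $N$ and $N^c$,
with a doublet admixture $m_D/m_E$ in $N$. Its mediator is $\zeta$, as in the
fermion option of Ref.~\cite{m18-1}, and the coupling $g$ is the central vertex
of Fig.~1. The numbers below are leading-order analytic estimates for the
example
\begin{equation}
\begin{gathered}
M=10~{\rm TeV},\quad m_N=100~{\rm GeV},\quad m_D=70~{\rm GeV},\quad
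m_\zeta=20~{\rm MeV},\\
f_a=f=1,\quad g=0.9,\quad h=10^{-3}.
\end{gathered}\label{bench}
\end{equation}
Equation (\ref{closed}) gives ${\cal M}_\nu=4.2\times10^{-12}\mu$, so the
observed masses are obtained if $\mu$ has singular values 12 GeV and 2.1 GeV.
Decays such as $\mu\to e\gamma$ require a splitting of the $S$ masses. The
relative splitting induced by $\mu_{aj}$ is of order $10^{-8}$, which is
negligible.

The relic abundance is set by $N\bar N\to\zeta\zeta$. Let $\vec p_\perp$ be the
part of the initial center-of-mass momentum which is perpendicular to the final
one. Near threshold, the $t$ and $u$ channels add up to
$g^2\,\bar v\,(\vec\gamma\cdot\vec p_\perp)P_Lu/m_N^2$, whose spin-averaged
square is $g^4p_\perp^2/2m_N^2$. Using
$\langle p_\perp^2\rangle=m_N^2v_{\rm rel}^2/6$,
\begin{equation}
\sigma v_{\rm rel}=\frac{g^4v_{\rm rel}^2}{768\pi m_N^2},\qquad
\langle\sigma v_{\rm rel}\rangle=\sigma_1\frac{T}{m_N},\qquad
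\sigma_1=\frac{g^4}{128\pi m_N^2}.
\end{equation}
The standard $p$-wave formula~\cite{kt90}, summed over $N$ and $\bar N$, gives
\begin{equation}
\Omega h^2\simeq\frac{4.3\times10^9\,x_f^2~{\rm GeV}^{-1}}
{\sqrt{g_*}\,M_{Pl}\,\sigma_1}\simeq0.13
\end{equation}
for $x_f=m_N/T_f\simeq24$ and $g_*\simeq85$. This agrees with the observed 0.12
within the accuracy of the formula. Thermal contact with the SM is provided by
$(\lambda/2)\zeta^2\Phi_1^\dagger\Phi_1$. For $\lambda\sim10^{-3}$, the process
$\zeta\zeta\leftrightarrow b\bar b$, with cross section of order
$3\lambda^2m_b^2/8\pi m_H^4$, is some $10^3$ times faster than the expansion at
$T_f$. The invisible branching fraction of the Higgs boson is then only about
$10^{-3}$.

To obtain the self-interaction, let $N=(\chi_1+i\chi_2)/\sqrt2$ and
$N^c=(\chi_1-i\chi_2)/\sqrt2$. The degenerate Majorana fermions $\chi_{1,2}$
have scalar couplings $\pm g/2$ to $\zeta$. Their off-diagonal coupling is
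pseudoscalar and is neglected at low velocity. Half of all pairs are
$\chi_1\chi_2$, and these feel the repulsive potential
$\alpha\,e^{-m_\zeta r}/r$ with $\alpha=g^2/16\pi$. With $t=m_\zeta r$ and
$\beta=\alpha m_N/m_\zeta\simeq81$, the radial equation at zero energy is
$u''=\beta\,e^{-t}u/t$.

The scattering length $a$ of a repulsive potential grows with the potential,
and $1/t\ge(e/5)e^{-t/5}$. It is thus bounded below by that of
$u''=Ce^{-t/b}u$, with $C=e\beta/5$ and $b=5/6$. This equation is solved by the
Bessel functions $I_0$ and $K_0$ of argument $z_0e^{-t/2b}$, where
$z_0=2b\sqrt C$. Its scattering length is
$2b\,[\ln(z_0/2)+\gamma_E+K_0(z_0)/I_0(z_0)]$. Dropping the last term, which is
positive,
\begin{equation}
a>\frac{5}{6m_\zeta}\left[\ln\frac{5e\beta}{36}+2\gamma_E\right]
\simeq\frac{3.8}{m_\zeta},\qquad
\frac{4\pi a^2}{m_N}\gtrsim1~{\rm cm^2/g}.
\end{equation}
This channel alone has the size wanted in dwarf galaxies~\cite{ty18}, and the
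attractive channels add to it. At high velocity, the transfer cross section is
$8\pi\alpha^2/m_N^2v_{\rm rel}^4$ times a Coulomb logarithm. At 1500 km/s,
typical of clusters, this corresponds to about $10^{-2}$ cm$^2$/g.

Scattering off nuclei proceeds by $Z$ exchange through the doublet admixture.
The cross section per nucleon for xenon is
\begin{equation}
\sigma_0=\frac{G_F^2m_p^2}{8\pi}\left(\frac{m_D}{m_E}\right)^4
\frac{[A-Z-(1-4\sin^2\theta_W)Z]^2}{A^2}\simeq1.4\times10^{-48}~{\rm cm}^2 .
\end{equation}
This is below the lowest point, $2.2\times10^{-48}$ cm$^2$, of the LZ
limit~\cite{lz24}.

Because $\zeta$ is odd under $Z_4^L$, it cannot mix with the Higgs boson or
decay to $e^+e^-$ or $\gamma\gamma$. Joining either half of Fig.~1 to its
mirror image gives the finite one-loop couplings
$\frac12\zeta(\kappa_L\nu_a\nu_a+\kappa_R\nu_j^c\nu_j^c)$, where
\begin{align}
\kappa_L&=gf^2\!\int\!\frac{d^4k}{(2\pi)^4}\frac{P_E^2}{k^2+M^2}
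\simeq\frac{gf^2m_D^2}{32\pi^2M^2}=1.4\times10^{-7},\\
\kappa_R&=gh^2\!\int\!\frac{d^4k}{(2\pi)^4}\frac{P_N^2}{k^2+M^2}
\simeq\frac{gh^2m_N^2}{16\pi^2M^2}\left[\ln\frac{M^2}{m_N^2}-1\right]
=4.7\times10^{-12}.
\end{align}
The width is $3\kappa_L^2m_\zeta/16\pi$, for a lifetime of $3\times10^{-8}$ s.
The branching fraction to $\nu^c\nu^c$ is below $10^{-9}$. The entropy of
$\zeta$ is thus returned to the SM plasma before the neutrinos decouple. At an
energy of 100 MeV its decay length is about 40 m, so it is trapped in a
supernova core. The SN~1987A limit of Ref.~\cite{frv23} holds for
$\kappa_Lm_\zeta\lesssim10^{-7}$ MeV, and does not apply to the present value
of $2.8\times10^{-6}$ MeV.

It remains to count the dark radiation. The singlet $\nu_1^c$ is produced only
through $Z_\chi$, at a rate of at most of order $T^5/\Lambda^4$. The reheating
temperature is assumed to be below $(\Lambda^4/M_{Pl})^{1/3}$, which is 20 TeV
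for $\Lambda=10^8$ GeV, so that $\nu_1^c$ is absent. Otherwise it could add up
to 0.04 to $\Delta N_{\rm eff}$.

The other two singlets are kept in equilibrium by inverse decays of $\rho$,
whose width is $\Gamma_\rho=h^2M/8\pi$. The rate per neutrino is
$0.35\,\Gamma_\rho(M/T)^{3/2}e^{-M/T}$. It falls below the expansion rate
$1.66\sqrt{g_*}\,T^2/M_{Pl}$ at $M/T\simeq25$, i.e. $T\simeq400$ GeV.
Scattering by $\rho$ exchange, with a rate of order $h^4T^5/M^4$, is already
negligible there. They do not recouple later, because
$\Gamma(\zeta\to\nu^c\nu^c)$ is $10^{-4}$ of the expansion rate at
$T=m_\zeta$. Counting the SM particles, $N$, and $\zeta$ gives $g_*=111.25$ at
decoupling, so that~\cite{ah19}
\begin{equation}
\Delta N_{\rm eff}=2\left(\frac{10.75}{g_*}\right)^{4/3}\simeq0.09 .
\label{neff}
\end{equation}
At $T=2$ MeV, $\zeta$ holds only $6\times10^{-4}$ of the neutrino entropy and
adds about 0.002. The result satisfies the bound of 0.107. It is at the edge of
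the bound 0.091 obtained without baryon acoustic oscillation data~\cite{gh26}.
A reheating temperature below 400 GeV would reduce it.

For comparison, suppose that three $\nu^c$ were once in equilibrium, together
with a mediator of $n_\zeta$ real components which later decays into them. This
is the situation in Ref.~\cite{m19} for a $Z_\chi$ mass of some tens of TeV.
Since their combined entropy cannot decrease,
\begin{equation}
\Delta N_{\rm eff}\ge3\left[\left(1+\frac{4n_\zeta}{21}\right)
\frac{10.75}{g_*}\right]^{4/3}.
\end{equation}
If they decouple from the SM plasma, so that $g_*\le106.75$, this is at least
0.177 for $n_\zeta=1$ and 0.216 for $n_\zeta=2$. Both values are now excluded.

\section{Concluding Remarks}

With $Z_4$ lepton number, the scalars in a two-loop Dirac neutrino mass may all
be real. In the model of Table~1, cobimaximal mixing and a massless neutrino
then follow from the most general Lagrangian. The three conditions imposed in
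Ref.~\cite{m19} are removed, and no $CP$ symmetry is assumed in their place.
Two Higgs doublets and one vectorlike lepton doublet are used, instead of six
and three. The leading dark-sector deviation is bounded in Eq.~(\ref{dev}), and
the Abelian version obeys Eq.~(\ref{abel}). The SIDM mediator decays to
left-handed neutrinos, and the amount of dark radiation is compatible with
present data.

There are some costs. Dark parity is imposed here, whereas in Ref.~\cite{m19}
it is a remnant of $U(1)_\chi$. The ratio $m_\mu/m_\tau$ requires a
cancellation at the ten percent level in Eq.~(\ref{ml}). The small scalar
masses are not explained. The $SO(10)$ labels serve only to fix the charges,
and the couplings of Eq.~(\ref{bench}) are not claimed to stay perturbative up
to a unification scale.

Both versions would be ruled out by a nonzero lightest neutrino mass, or by the
observation of neutrinoless double beta decay. For normal ordering, both would
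also be ruled out if $\delta_{CP}$ is established near its present best fit of
$1.08\pi$.

\baselineskip 15pt
\end{document}
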